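\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\smallskip}
\numberwithin{equation}{section}

\title{On the multiplicity of solutions of the supercritical Brezis--Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}{\small
{\bfseries Abstract.}
The positive solutions of the Dirichlet problem for
\[
\Delta u+\la u+u^p=0
\]
in the unit ball of $\R^N$ form a single curve. If $p$ lies between the Sobolev exponent $p_S$ and the Joseph--Lundgren exponent $p_{JL}$, this curve is known to turn infinitely many times. We prove that for every $p\ge p_{JL}$ it turns only finitely many times, so that the number of solutions is bounded independently of $\la$. We also prove that uniqueness fails in this range: for $p=p_{JL}$, large $N$, and a suitable $\la$, there are at least $c\sqrt N$ solutions. The finiteness theorem needs no nondegeneracy assumption on the singular solution, and it holds for a large class of analytic nonlinearities of power or exponential growth.
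}
\end{quote}

{\emph{Key words}: Supercritical elliptic equation, turning points, multiplicity of solutions, shooting techniques, quasianalyticity}

{\emph{AMS Classification:} 35J61, 35B32, 35B33, 34C08}

\tableofcontents

\section{Introduction}

This paper is concerned with classical solutions of the Brezis--Nirenberg problem \cite{BN}
\begin{equation}\label{BN}
\Delta u+\la u+u^p=0,\quad u>0\ \text{ in }B,\qquad u=0\ \text{ on }\partial B,
\end{equation}
where $B$ is the unit ball of $\R^N$, $N\ge3$, $\la>0$, and $p>1$. After $u$ is multiplied by $\la^{-1/(p-1)}$, this becomes the case $f(u)=u+u^p$ of
\begin{equation}\label{G}
\Delta u+\la f(u)=0,\quad u>0\ \text{ in }B,\qquad u=0\ \text{ on }\partial B.
\end{equation}
For the nonlinearities considered here, all solutions of \eqref{G} are radial \cite{GNN}. For each $\al>0$ there is exactly one value $\la=\la(\al)$ for which \eqref{G} has a solution with $u(0)=\al$, and this solution is unique. To count solutions is therefore to count the points in a level set of $\la(\cdot)$. The local extrema of $\la(\cdot)$ are called \emph{turning points}.

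The known results involve the Sobolev and Joseph--Lundgren exponents
\[
p_S:=\frac{N+2}{N-2},\qquad
p_{JL}:=\begin{cases}1+\dfrac{4}{N-4-2\sqrt{N-1}}&\text{if }N\ge11,\\ \infty&\text{if }N\le10.\end{cases}
\]
If $p\le p_S$, problem \eqref{BN} has at most one solution (see \cite{KL}). If $p>p_S$, Merle and Peletier \cite{MP} showed that there is a singular solution for one value $\la^*$, and that $\la(\al)\to\la^*$ as $\al\to\infty$. For $p_S<p<p_{JL}$, the function $\la(\cdot)$ oscillates around $\la^*$ infinitely many times \cite{BuN,DF,GW}. For $p\ge p_{JL}$, Guo and Wei \cite{GW} proved that all solutions, including the singular one, have finite Morse index. They also proved uniqueness when $N\ge12$ and $p$ exceeds a second exponent, larger than $p_{JL}$.

Two questions remain for $p\ge p_{JL}$. Is the number of turning points always finite? Is it in fact always zero, as it is for $f(u)=(1+u)^p$ by the classical work \cite{JL}? A bound on the Morse index does not answer the first question, since the index can both rise and fall along the curve. To our knowledge, both questions have been open. We answer them as follows.

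\begin{theorem}\label{thm:BN}
Let $N\ge11$, $p\ge p_{JL}$, and $f(u)=u+u^p$.
\begin{itemize}
\item[(i)] The function $\la(\cdot)$ has only finitely many critical points. Consequently, the number of solutions of \eqref{BN} is bounded by a constant independent of $\la$.
\item[(ii)] For $\la=\la^*$, the number of solutions of \eqref{BN} is greater than
\[
\frac1{20000}\cdot\frac{p-1}{p-p_S}-2 .
\]
\end{itemize}
\end{theorem}

Thus $p_{JL}$ is the exact threshold for finiteness, but it is not the threshold for uniqueness. Indeed, for $p=p_{JL}$ the quotient $(p-1)/(p-p_S)$ equals $(\sqrt{N-1}-1)/2$. Also, given $\ell$, statement (ii) yields $\ep>0$ such that there are at least $\ell$ solutions throughout the range $p_{JL}\le p\le 1+(4+\ep)/(N-2)$, which is nonempty for large $N$. We have not tried to optimize the constant in (ii), and we do not determine the smallest dimension in which uniqueness fails.

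Statement (i) is a special case of a theorem on \eqref{G}. Our hypotheses are these.
\begin{itemize}
\item[(F1)] $f\in C^1[0,\infty)$ is positive and real analytic on $(0,\infty)$. Either $f(0)>0$, or else $f(0)=0<f'(0)$ and $uf'(u)\ne f(u)$ for all small $u>0$.
\item[(F2)] There are $\sigma_1,\dots,\sigma_k>0$ and a function $F$, real analytic near $0\in\R^k$ with $F(0)>0$, such that one of the following holds for all large $u$:
\begin{align*}
&\text{(P)}\quad f(u)=u^pF(u^{-\sigma_1},\dots,u^{-\sigma_k}),&&\text{where }N\ge11,\ p\ge p_{JL};\\
&\text{(E)}\quad f(u)=e^uF(e^{-\sigma_1u},\dots,e^{-\sigma_ku}),&&\text{where }N\ge10.
\end{align*}
\end{itemize}
Examples of type (P) are $u+u^p$, $(1+u)^p+(1+u)^q$ with $q<p$, and all polynomials of degree at least $p_{JL}$ that are positive on $[0,\infty)$. Examples of type (E) are $e^u-1$, $\sinh u$, and $\cosh u$.

\begin{theorem}\label{thm:G}
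Under hypotheses (F1) and (F2), the function $\la(\cdot)$ is real analytic and has only finitely many critical points. Moreover, there are $\la^*>0$, $c\ne0$, $\kappa>0$, and an integer $j\ge0$ such that, as $\al\to\infty$,
\[
\la(\al)-\la^*\sim
\begin{cases}c\,\al^{-\kappa}(\log\al)^j&\text{in case (P)},\\ c\,e^{-\kappa\al}\al^j&\text{in case (E)}.\end{cases}
\]
\end{theorem}

Miyamoto \cite{M1,M2} sorted the bifurcation diagrams of such problems into three types, with infinitely many, no, or finitely many turning points. He related the types to the Morse index of the singular solution. Sufficient conditions for the absence of turning points are given in \cite{M1,M2,MN}. Eventual monotonicity of such a curve can also be obtained by linearization if the singular solution is nondegenerate. See \cite{BFPS} for a conditional result of this kind for the Gross--Pitaevskii equation. Theorem \ref{thm:G} requires no such condition. Some structure at infinity is necessary, however, since nonlinearities of Joseph--Lundgren growth can produce infinitely many turning points \cite{K}.

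The plan of the proof is taken from the work of Pol\'a\v cik and Quittner \cite{PQ} on self-similar solutions of the semilinear heat equation. One first shows that the shooting maps are analytic, although the nonlinearity is not analytic at $u=0$. This makes the relevant set discrete. One then shows that it cannot accumulate at the singular solution.

In \cite{PQ} the singular solution is explicit, and the degenerate cases are settled by the sign of a cubic integral of Laguerre polynomials. Our singular solutions are not explicit, and we know of no order at which the expansion of $\la(\al)-\la^*$ must have a nonzero term. We prove instead that the expansion cannot vanish to all orders. For this we adapt the argument by which Il'yashenko \cite{I} excluded the accumulation of limit cycles at a hyperbolic polycycle in the plane (see also \cite[Section 24]{IY}). The transition map near the singular solution is continued to a large complex domain, where the Phragm\'en--Lindel\"of principle applies.

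Section \ref{prelim} collects notation and standard facts. In Section \ref{shoot} we prove that $\la(\cdot)$ is analytic and not constant. Section \ref{sing} treats the solutions near the singular solution and completes the proof of Theorem \ref{thm:G}. Theorem \ref{thm:BN}(ii) is proved in Section \ref{many}. The appendix contains two lemmas on asymptotic expansions.

\section{Notation and preliminaries}\label{prelim}

From now on (F1) and (F2) are in force. After rescaling $\la$, we may assume that $F(0)=1$. We extend $f$ to a $C^1$ function on $\R$ and consider
\begin{equation}\label{ode}
u_{rr}+\frac{N-1}{r}u_r+f(u)=0 .
\end{equation}
Let $u(r,\al)$ be the solution with $u(0)=\al$, $u_r(0)=0$.

\begin{lemma}\label{le:zero}
If a solution of \eqref{ode} satisfies $u(r_1)>0\ge u_r(r_1)$ for some $r_1\ge0$, then it has a first zero $R>r_1$, and $u_r<0$ on $(r_1,R]$.
\end{lemma}

\begin{proof}
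The function $r^{N-1}u_r$ is strictly decreasing as long as $u>0$. By (F1), there is $c>0$ with $f(u)\ge cu$ on $(0,u(r_1)]$. All solutions of $y''+(N-1)y'/r+cy=0$ oscillate, so $u$ has a zero by the Sturm comparison theorem.
\end{proof}

We write $R(\al)$ for the first zero of $u(\cdot,\al)$. The solution of \eqref{G} with maximum $\al$ is $u(R(\al)|x|,\al)$, and $\la(\al)=R(\al)^2$.

Put $n:=N-2$. In case (P) we also use the constants
\begin{equation}\label{const}
m:=\frac2{p-1},\quad L^{p-1}:=m(n-m),\quad a:=n-2m,\quad b:=(p-1)L^{p-1}=n+a .
\end{equation}
The condition $p\ge p_{JL}$ is equivalent to $a\ge2+2\sqrt{N-1}$, that is, to $a\ge2\sqrt b$. The next lemma is classical (see \cite{JL}).

\begin{lemma}\label{le:emden}
Let $N\ge3$.
\begin{itemize}
\item[(i)] If $p>p_S$, the radial solution $U_0(s)$ of $\Delta U+U^p=0$ with $U_0(0)=1$ is positive on $[0,\infty)$. As $s\to\infty$, one has $s^mU_0\to L$ and $s(s^mU_0)'\to0$.
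\item[(ii)] The radial solution $U_0(s)$ of $\Delta U+e^U=0$ with $U_0(0)=0$ exists on $[0,\infty)$. As $s\to\infty$, one has $U_0+2\log s\to\log(2n)$ and $sU_0'+2\to0$.
\end{itemize}
\end{lemma}

\section{Shooting techniques and the discreteness of the critical set}\label{shoot}

\subsection{Shooting from $r=0$}

We need the following standard fact in a form that allows parameters (cp. \cite[Lemma 3.1]{PQ}).

\begin{lemma}\label{le:origin}
Let $g(U,y)$ be real analytic on an open set $O\subset\R\times\R^k$. Suppose that for $(\al,y)=(\al_0,y_0)$ the solution of
\[
U''+\frac{N-1}sU'+g(U,y)=0,\qquad U(0)=\al,\quad U'(0)=0,
\]
exists on $[0,s_0]$, with $(U,y)\in O$ there. Then the same holds for all $(\al,y)$ near $(\al_0,y_0)$, and $(U(s_0),U'(s_0))$ is an analytic function of $(\al,y)$.
\end{lemma}

\begin{proof}
On a short interval $[0,s_1]$, the right-hand side of
\[
U(s)=\al-\int_0^s\tau^{1-N}\int_0^\tau\varrho^{N-1}g(U(\varrho),y)\,d\varrho\,d\tau
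\]
is a uniform contraction which is holomorphic in $(U,\al,y)$. On $[s_1,s_0]$ the equation is regular and analytic.
\end{proof}

\subsection{Shooting to the boundary}

At the boundary the solution reaches the value $0$, where $f$ need not be analytic. We avoid this difficulty by taking $u$ as the independent variable.

\begin{lemma}\label{le:bdry}
Fix $r_1>0$. The first zero beyond $r_1$ of a solution of \eqref{ode} is a real analytic function of $(u(r_1),u_r(r_1))\in(0,\infty)\times(-\infty,0)$.
\end{lemma}

\begin{proof}
Fix a solution and a level $h\in(0,u(r_1))$. For nearby solutions, consider the radius at which $u=h$ and the slope $q=u_r<0$ at that radius. By Lemma \ref{le:zero} and the implicit function theorem, both are analytic functions of the data at $r_1$. For $0\le u\le h$, equation \eqref{ode} reads
\[
\frac{dr}{du}=\frac1q,\qquad \frac{dq}{du}=-\frac{N-1}r-\frac{f(u)}q .
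\]
The right-hand side is continuous in $u$ and holomorphic in $(r,q)$ for $rq\ne0$. Hence the value of $r$ at $u=0$ depends analytically on the values of $(r,q)$ at $u=h$.
\end{proof}

\subsection{The discreteness of the critical set}

\begin{proposition}\label{pr:disc}
The function $\la(\cdot)$ is real analytic on $(0,\infty)$, and $\la'(\al)\ne0$ for all small $\al$. In particular, its critical points can accumulate only at $\infty$.
\end{proposition}

\begin{proof}
Analyticity follows from Lemmas \ref{le:origin} and \ref{le:bdry}.

Suppose that $\la'(\al)=0$. Differentiating $u(R(\al),\al)=0$, we get $u_\al(R(\al),\al)=0$. So, if $u$ now denotes the corresponding solution of \eqref{G}, there is $\psi\not\equiv0$ with
\begin{equation}\label{lin}
\Delta\psi+\la f'(u)\psi=0\ \text{ in }B,\qquad\psi=0\ \text{ on }\partial B.
\end{equation}
Let $\mu_1<\mu_2$ be the first two Dirichlet eigenvalues of $-\Delta$ in $B$. Testing \eqref{G} with the first eigenfunction, we see that $\mu_1/\la$ is a weighted average of $f(u)/u$.

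If $f(0)>0$, it follows that $\la f'(u)\to0$ uniformly as $\al\to0$. Thus \eqref{lin} is impossible for small $\al$.

If $f(0)=0$, then $\la f'(u)\to\mu_1$ uniformly. For small $\al$ we have $\la f'(u)<\mu_2$, so $\psi$ is a principal eigenfunction and has one sign. On the other hand, \eqref{G} and \eqref{lin} give $\int_B(uf'(u)-f(u))\psi\,dx=0$. This contradicts (F1).
\end{proof}

\section{Solutions near the singular solution and the proof of Theorem \ref{thm:G}}\label{sing}

In Emden--Fowler variables, equation \eqref{ode} will take the form
\begin{equation}\label{sys}
\dot x=Ax+G(x,z(t)),\qquad z(t):=(e^{\beta_1t},\dots,e^{\beta_kt}).
\end{equation}
Here $x\in\R^2$, the $\beta_i$ are positive, and $A$ is a real matrix whose eigenvalues are \emph{real and negative}, possibly equal. The map $G$ is real analytic near the origin of $\R^2\times\R^k$, with $G(0,0)=0$ and $D_xG(0,0)=0$.

\begin{proposition}\label{pr:main}
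Let $\cU$ be a neighborhood of the origin in $\R^2\times\R^k$. There are $\delta>0$, $t_1\in\R$, and a real analytic map $H$ with $H(0)=0$, such that $x_*(t):=H(z(t))$ solves \eqref{sys} for $t\le t_1$ and $(x_*,z)\in\cU$ there. Moreover, the following statements hold for every map $\Xi$ which is real analytic near $0\in\R^k$ and satisfies $|\Xi(0)|<\delta$.
\begin{itemize}
\item[(i)] For large $T$, the solution $x(\cdot\,;T)$ of \eqref{sys} with
\[
x(-T;T)=\Xi(z(-T))
\]
exists on $[-T,t_1]$, and $(x,z)\in\cU$ there. For each $t\le t_1$, one has $x(t;T)\to x_*(t)$ as $T\to\infty$.
\item[(ii)] Let $\cR$ be a real analytic function near $x_*(t_1)$, and set
\[
\phi(T):=\cR(x(t_1;T))-\cR(x_*(t_1)).
\]
Then either $\phi(T)=0$ for all large $T$, or there are $c\ne0$, $\kappa>0$, and an integer $j\ge0$ such that
\begin{equation}\label{asym}
\phi(T)\sim cT^je^{-\kappa T},\qquad\phi'(T)\sim-\kappa cT^je^{-\kappa T}\qquad(T\to\infty).
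\end{equation}
\end{itemize}
\end{proposition}

We first derive the theorem from this proposition.

\begin{proof}[Proof of Theorem \ref{thm:G}]
Consider case (P). Put $t=\log r$ and $u=r^{-m}v(t)$. Wherever $u$ is large, \eqref{ode} is equivalent to
\begin{equation}\label{ef}
\ddot v+a\dot v-L^{p-1}v+v^pF(z_1v^{-\sigma_1},\dots,z_kv^{-\sigma_k})=0,\qquad z_i=e^{m\sigma_it}.
\end{equation}
This is a system \eqref{sys} for $x=(v-L,\dot v)$. The characteristic polynomial of $A$ is $\mu^2+a\mu+b$, and its roots are real and negative because $a\ge2\sqrt b$. Choose $\cU$ so small that $(x,z(t))\in\cU$ implies that $u_r<0$ and that $u$ is in the range where (P) holds. Let $\delta$, $t_1$, $x_*$ be given by Proposition \ref{pr:main}. Then $x_*$ defines a singular solution $u_*$ of \eqref{ode}. By Lemma \ref{le:zero}, it has a first zero $R_*$, and we set $\la^*:=R_*^2$.

The function $U(s):=\al^{-1}u(\al^{-1/m}s,\al)$ satisfies $U(0)=1$, $U'(0)=0$, and
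\[
U''+\frac{N-1}sU'+U^pF(y_1U^{-\sigma_1},\dots,y_kU^{-\sigma_k})=0,\qquad y_i:=\al^{-\sigma_i},
\]
as long as $\al U$ is large. At corresponding points, $v=s^mU$ and $\dot v=s(s^mU)'$. By Lemma \ref{le:emden}(i), we can fix $s_0$ such that for $y=0$ the value of $x$ at $s=s_0$ has norm less than $\delta$. The point $s=s_0$ corresponds to $t=-T$, where
\[
T:=\frac1m\log\al-\log s_0,\qquad z_i(-T)=s_0^{m\sigma_i}y_i .
\]
Lemma \ref{le:origin} now shows that, for large $\al$, the solution $u(\cdot,\al)$ satisfies $x(-T)=\Xi(z(-T))$ with $\Xi$ as in Proposition \ref{pr:main}.

By Lemma \ref{le:bdry} with $r_1=e^{t_1}$, we have $\la(\al)=\cR(x(t_1;T))$ and $\la^*=\cR(x_*(t_1))$ for a function $\cR$ which is analytic near $x_*(t_1)$. If $\la(\al)=\la^*$ for all large $\al$, then $\la(\cdot)$ is constant by analyticity, contrary to Proposition \ref{pr:disc}. Hence \eqref{asym} holds. This gives the stated asymptotics, with new constants $c$ and $\kappa$, and shows that $\la'(\al)\ne0$ for large $\al$. By Proposition \ref{pr:disc}, there are only finitely many critical points.

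In case (E), put $u=v(t)-2t$. Then \eqref{ef} is replaced by
\[
\ddot v+n\dot v-2n+e^vF(z_1e^{-\sigma_1v},\dots,z_ke^{-\sigma_kv})=0,\qquad z_i=e^{2\sigma_it}.
\]
We take $x=(v-\log(2n),\dot v)$. The characteristic polynomial $\mu^2+n\mu+2n$ has real negative roots because $n\ge8$. The above argument applies with
\[
U(s):=u(e^{-\al/2}s,\al)-\al,\qquad y_i:=e^{-\sigma_i\al},\qquad T:=\frac\al2-\log s_0,
\]
and with Lemma \ref{le:emden}(ii) in place of Lemma \ref{le:emden}(i).
\end{proof}

Theorem \ref{thm:BN}(i) follows, since a function with $\ell$ critical points takes each value at most $\ell+1$ times.

It remains to prove Proposition \ref{pr:main}. We use maximum norms on $\C^2$ and $\C^k$, and we extend analytic maps holomorphically without changing their names.

\step{STEP 1: An estimate in a sector and the proof of statement (i).}

Together with $\dot z_i=\beta_iz_i$, equation \eqref{sys} forms an autonomous analytic system with a hyperbolic equilibrium at the origin. Its local unstable manifold is analytic \cite[Chapter 13]{CL}, and it is a graph $x=H(z)$. We replace $x$ by $x-H(z)$ and modify $G$, $\Xi$, $\cR$, $\cU$ accordingly. This changes neither $A$ nor $\Xi(0)$. We may therefore assume that $x_*=0$ and $G(0,z)=0$. Then
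\begin{equation}\label{Gest}
|G(x,z)|\le C_1(|x|+|z|)|x|\qquad(x\in\C^2,\ z\in\C^k,\ |x|,|z|\le\ep)
\end{equation}
for some $C_1$ and all small $\ep>0$.

Since the eigenvalues of $A$ are real and negative, there are $C_0\ge1$ and $\gamma>0$ such that
\begin{align}
\|e^{\omega A}\|&\le C_0e^{-2\gamma|\omega|}&&(|\arg\omega|\le\pi/4),\label{e1}\\
\|e^{\omega A}\|&\le C_0(1+|\omega|)&&(\re\omega\ge0).\label{e2}
\end{align}
Fix $\ep$ so small that $2C_0C_1\ep\le\gamma$ and that $\cU$ contains all real points with $|x|,|z|\le\ep$. Set $\delta:=\ep/(2C_0)$, and choose $t_1$ so that $|z(t)|\le\ep$ for $\re t\le t_1$.

Consider a segment $[\tau,\tau+\omega]$ in the half-plane $\re t\le t_1$, with $|\arg\omega|\le\pi/4$. By variation of constants, \eqref{Gest}, \eqref{e1}, and Gronwall's inequality, a solution with $|x(\tau)|\le\delta$ exists along the segment and satisfies
\begin{equation}\label{sector}
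|x(t)|\le C_0|x(\tau)|e^{-\gamma|t-\tau|}\qquad(t\in[\tau,\tau+\omega]).
\end{equation}
The same is true if $z(t)$ is replaced by any continuous function bounded by $\ep$. In particular, for large real $T$,
\begin{equation}\label{real}
|x(t;T)|\le\ep e^{-\gamma(t+T)}\qquad(-T\le t\le t_1).
\end{equation}
This proves (i), and it shows that $\phi(T)=O(e^{-\gamma T})$.

\step{STEP 2: Continuation to a half-plane.}

For $\re\zeta>0$ put $T(\zeta):=\zeta+2\sqrt\zeta-t_1$. We claim that $\Phi(\zeta):=\phi(T(\zeta))$, defined for large real $\zeta$, extends to a bounded holomorphic function in some half-plane $\re\zeta>\zeta_0$.

We solve \eqref{sys}, with initial value $\Xi(z(-T(\zeta)))$, along the polygon with vertices
\[
-T(\zeta),\qquad t_1-\zeta-\sqrt\zeta,\qquad t_1-\sqrt\zeta,\qquad t_1 .
\]
Its sides have the increments $\sqrt\zeta$, $\zeta$, $\sqrt\zeta$, so it lies in $\re t\le t_1$. Note that $|\arg\sqrt\zeta|\le\pi/4$, and hence $\re\sqrt\zeta\ge|\zeta/2|^{1/2}$. For large $|\zeta|$, the initial value is therefore defined and has norm at most $\delta$.

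On the first side \eqref{sector} applies. Thus there are constants $C,c_1>0$ such that
\[
\varrho:=Ce^{-c_1|\zeta|^{1/2}}
\]
bounds $|x|$ at the second vertex and bounds $|z|$ on the whole second side. Put $K:=C_0(1+|\zeta|)$. As long as $|x|\le2K\varrho$ on the second side, \eqref{Gest} and \eqref{e2} give
\[
|x|\le K\varrho+K|\zeta|\,C_1(2K\varrho+\varrho)\,2K\varrho .
\]
For large $|\zeta|$ the right-hand side is less than $2K\varrho$, and $2K\varrho<\delta$. So the solution exists on the whole second side and satisfies $|x|\le2K\varrho$ there. On the third side \eqref{sector} applies again. We conclude that $|x(t_1)|\le2C_0K\varrho$, which tends to $0$ uniformly as $|\zeta|\to\infty$.

When a side is parametrized by $[0,1]$, the resulting differential equation is holomorphic in $(x,\zeta)$. Hence $x(t_1)$ is holomorphic in $\zeta$ for $\re\zeta>\zeta_0$, if $\zeta_0$ is large. For real $\zeta$ it equals $x(t_1;T(\zeta))$. Increasing $\zeta_0$ and composing with $\cR$, we obtain the claim.

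Since $T'(\zeta)\to1$ and $T''(\zeta)\to0$, the Cauchy estimates for $\Phi$ also show that $\phi''(T)$ is bounded for large real $T$.

\step{STEP 3: An asymptotic expansion of $\phi$.}

We show that $\phi$ belongs to the class $\cE$ defined in the appendix. It consists of the functions that can be approximated, to any exponential order, by finite sums of terms $cT^je^{-\kappa T}$ with real $\kappa$. We split $[-T,t_1]$ at the point $-T/2$. On the left part $z$ is exponentially small in $T$, and on the right part $x$ is.

For $y\in\C^k$, let $X(s,y)$ be the solution of
\[
X_s=AX+G(X,y_1e^{\beta_1s},\dots,y_ke^{\beta_ks}),\qquad X(0,y)=\Xi(y).
\]
By \eqref{sector}, there is $\ep'>0$ such that, for every $s\ge0$, the map $X(s,\cdot)$ is holomorphic and bounded by $\ep$ in the polydisc $|y_i|<\ep'e^{-\beta_is}$. Write $X(s,y)=\sum_\nu X_\nu(s)y^\nu$.

The function $X_0$ decays exponentially and solves $X_0'=AX_0+G(X_0,0)$. So $X_0\in\cE$ by Lemma \ref{le:E}(iii). For $\nu\ne0$ we have
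\[
X_\nu'=\big(A+D_xG(X_0,0)\big)X_\nu+h_\nu .
\]
Here $h_\nu$ is a polynomial in the functions $e^{\beta_is}$, the coefficients $X_{\nu'}$ with $0<|\nu'|<|\nu|$, and the derivatives of $G$ at $(X_0,0)$. By induction and Lemma \ref{le:E}(i),(ii), all $X_\nu$ belong to $\cE$.

Now put $\xi(T):=x(-T/2;T)=X(T/2,z(-T))$ and $\beta:=\min\beta_i$. For every $d$, the Cauchy estimates in the above polydisc give
\[
\xi(T)=\sum_{|\nu|\le d}X_\nu(T/2)\,z(-T)^\nu+O(e^{-d\beta T/2}).
\]
Hence $\xi\in\cE$. Also, $\xi(T)=O(e^{-\gamma T/2})$ by \eqref{real}.

Next, for $s\ge-t_1$ and $|\xi|<\delta$, let $\Psi(s,\xi)$ be the value at time $t_1$ of the solution of \eqref{sys} which equals $\xi$ at time $-s$. By \eqref{sector}, $\Psi(s,\cdot)$ is holomorphic and bounded by $\ep$. It satisfies
\[
\Psi_s=D_\xi\Psi\,\big(A\xi+G(\xi,z(-s))\big).
\]
Since $G(0,z)=0$, the Taylor coefficients of $\Psi(s,\cdot)$ of degree at most $d$ solve a closed linear system. Its matrix is an analytic function of $z(-s)$. At $z=0$ this matrix is block triangular with respect to the degree, because $G(\xi,0)=O(|\xi|^2)$. The diagonal blocks represent the operator $\Psi\mapsto D_\xi\Psi\,A\xi$ on homogeneous polynomials. Their eigenvalues are sums of eigenvalues of $A$, and so they are real.

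By Lemma \ref{le:E}(i),(ii), all Taylor coefficients $\Psi_\nu$ belong to $\cE$. Using the Cauchy estimates once more, we obtain
\[
x(t_1;T)=\Psi(T/2,\xi(T))=\sum_{|\nu|\le d}\Psi_\nu(T/2)\,\xi(T)^\nu+O(e^{-d\gamma T/2})
\]
for every $d$. Thus $x(t_1;\cdot)\in\cE$. By \eqref{real} and Lemma \ref{le:E}(i), $\phi\in\cE$.

\step{STEP 4: The proof of statement (ii).}

Suppose first that $\phi(T)=O(e^{-MT})$ for every $M$. Then $\Phi$ has the same property on the real axis. By Step 2 and Lemma \ref{le:PL}, $\Phi\equiv0$, so $\phi$ vanishes for large $T$.

Otherwise there is $M_0$ such that $\phi$ is not $O(e^{-M_0T})$. We may assume $M_0>0$. Take $M>2M_0$ and an exponential polynomial $P$ with $g:=\phi-P=O(e^{-MT})$. The leading term $cT^je^{-\kappa T}$ of $P$ must have $\kappa\le M_0$. This gives the first relation in \eqref{asym}, and $\kappa\ge\gamma>0$ by Step 1.

By Step 2, $g''$ is bounded. Taylor's formula with increment $h=e^{-MT/2}$ yields
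\[
|g'(T)|\le\frac{|g(T)|+|g(T+h)|}h+h\sup|g''|=O(e^{-MT/2})=o(e^{-\kappa T}).
\]
Hence $\phi'\sim P'$, which is the second relation in \eqref{asym}. Proposition \ref{pr:main} is proved. \qed

\section{Oscillations and the proof of Theorem \ref{thm:BN}(ii)}\label{many}

In this section $f(u)=u+u^p$ and $p\ge p_{JL}$. By \eqref{const}, $(p-1)/(p-p_S)=n/a$. There is nothing to prove unless
\begin{equation}\label{small}
n\ge2000\,a,
\end{equation}
which we now assume. In particular, $b>2000a$ and $m=(n-a)/2>36a$.

Let $u_*$ and $R_*$ be as in Section \ref{sing}. We shall count the intersections of $u(\cdot,\al)$ with $u_*$, as is done for $p<p_{JL}$ in \cite{GW,M1}. In that range the intersections arise near the origin. Here they arise on an interval away from the origin, on which the damping in the linearized equation is weak. For $t=\log r<\log R_*$, set
\[
w:=-\frac{ru_*'}{u_*}-m,\qquad Y:=(p-1)r^2u_*^{p-1},\qquad\rho:=r^2=e^{2t}.
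\]

\begin{proposition}\label{pr:J}
There is a compact interval $J\subset(-\infty,\log R_*)$ of length at least $\sqrt b/(1200a)$ on which
\[
0\le a-2w\le\sqrt b/2,\qquad Y\ge b/2 .
\]
\end{proposition}

We postpone the proof and first deduce the multiplicity statement.

\begin{proof}[Proof of Theorem \ref{thm:BN}(ii)]
Let $Z(\al)$ be the number of zeros of $u(\cdot,\al)-u_*$ in $(0,\min\{R(\al),R_*\})$. All zeros of this difference are simple. They stay away from $r=0$, locally uniformly in $\al$. Hence $Z$ is constant near any $\al_0$ with $R(\al_0)\ne R_*$. Near a point $\al_0$ with $R(\al_0)=R_*$, it can take only the values $Z(\al_0)$ and $Z(\al_0)+1$.

For small $\al$, we have $u<u_*$ for $r\le R_*/2$, and $u_r>u_*'$ on the rest of the interval. So $Z(\al)\le1$. Let $\ell$ be the number of solutions of \eqref{BN} with $\la=\la^*$, which is finite by Theorem \ref{thm:BN}(i). It follows that $Z(\al)\le\ell+1$ for all large $\al$.

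By Proposition \ref{pr:main}(i), $u(\cdot,\al)\to u_*$ in $C^1_{loc}(0,R_*)$ as $\al\to\infty$. For large $\al$, the function $\eta(t):=\log(u(e^t,\al)/u_*(e^t))$ is thus defined on $J$. It is a nontrivial solution of
\[
\ddot\eta+g_1\dot\eta+g_0\eta=0,\qquad
g_1:=a-2w+\dot\eta,\quad g_0:=Y\,\frac{e^{(p-1)\eta}-1}{(p-1)\eta}.
\]
As $\al\to\infty$, we have $g_1\to a-2w$ and $g_0\to Y$ uniformly on $J$. Define the Pr\"ufer angle $\varphi$ by $\tan\varphi=\sqrt b\,\eta/\dot\eta$. For large $\al$, Proposition \ref{pr:J} gives
\[
\dot\varphi=\sqrt b\cos^2\varphi+g_1\sin\varphi\cos\varphi+\frac{g_0}{\sqrt b}\sin^2\varphi
\ge\frac{\sqrt b}2-\frac{\sqrt b}4-o(1)\ge\frac{\sqrt b}5\quad\text{on }J.
\]
So $\varphi$ increases on $J$ by at least $b/(6000a)>\pi n/(20000a)$. Therefore $Z(\al)>n/(20000a)-1$, and $\ell>n/(20000a)-2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:J}]
Write $D:=\dot w$. Equation \eqref{ode} is equivalent to
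\begin{equation}\label{w1}
D=w^2-aw-\frac m2(b-Y)+\rho,\qquad\dot Y=-\frac2m\,wY .
\end{equation}
Differentiating twice, we obtain
\begin{gather}
\dot D+(a-2w)D+Yw=2\rho,\label{w2}\\
\ddot D+(a-2w)\dot D+(Y-2D)D=Q,\qquad Q:=4\rho+\frac2mYw^2.\label{w3}
\end{gather}

In \eqref{ef} we now have $k=1$ and $z=\rho$. Thus $w$ and $Y$ are analytic functions of $\rho$ near $\rho=0$, where $w=0$ and $Y=b$. By \eqref{w2},
\[
w=\frac{2\rho}{4+2a+b}+O(\rho^2).
\]
So $w$ and $D$ are positive near $t=-\infty$, and $w$, $D$, $\dot D$ tend to $0$ there. Since $w\to\infty$ as $r\nearrow R_*$, there is a first time $t_2$ with $w(t_2)=a/2$. We work on $I:=(-\infty,t_2]$, where $a-2w\ge0$.

\step{STEP 1: Positivity of $w$ and $D$.}

Let $E_1:=\frac12D^2+\frac12Yw^2-2\rho w$. By \eqref{w1} and \eqref{w2},
\[
\dot E_1=-(a-2w)D^2-\frac1mYw^3-4\rho w .
\]
This is negative as long as $w>0$, and $E_1(-\infty)=0$. At a first zero of $w$ we would have $E_1\ge0$, which is impossible. Hence $w>0$ and $E_1<0$ on $I$. In particular,
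\[
Yw<4\rho,\qquad\dot Y<0,\qquad Y<b\qquad\text{on }I.
\]
Wherever $D>0$, it follows that
\[
\dot Q=8\rho+\frac4mYwD-\frac4{m^2}Yw^3>8\rho-\frac{4a^2}{m^2}\rho>0 .
\]
Next let $E_2:=\frac12\dot D^2+\frac12YD^2-\frac23D^3-QD$. By \eqref{w3},
\[
\dot E_2=-(a-2w)\dot D^2+\frac12\dot YD^2-\dot QD,
\]
which is negative as long as $D>0$. The argument used for $E_1$ now shows that $D>0$ and $E_2<0$ on $I$. Consequently,
\begin{equation}\label{DQ}
D\Big(\frac Y2-\frac{2D}3\Big)<Q\qquad\text{on }I.
\end{equation}

\step{STEP 2: Bounds on $\rho$, $Y$, and $D$.}

Since $0<w\le a/2$ on $I$, there is $t'\in[t_2-1,t_2]$ with $D(t')\le a/2$. Integration of \eqref{w2} over $[t'-1,t']$ gives
\[
(1-e^{-2})\rho(t')=\Big[D+w(a-w)\Big]_{t'-1}^{t'}+\int_{t'-1}^{t'}Yw\,dt
\le\frac a2+\frac{a^2}4+\frac{ab}2\le ab .
\]
Hence $\rho\le e^2(1-e^{-2})^{-1}ab<9ab$ on $I$. By \eqref{w1},
\[
\frac m2(b-Y)=\rho-D-w(a-w)<9ab .
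\]
As $m>36a$, this gives $Y>b/2$ on $I$. Also $Q\le36ab+a^2b/(2m)\le37ab$. So \eqref{DQ} implies
\[
D\Big(\frac b4-\frac{2D}3\Big)<37ab\qquad\text{on }I.
\]
For $D=3b/16$ the left-hand side equals $3b^2/128$, which exceeds $37ab$ by \eqref{small}. By continuity, $D<3b/16$ on $I$. Therefore $Db/8<37ab$, and so $D<300a$ on $I$.

Finally, let $J\subset I$ be the interval on which $w$ increases from $a/2-\sqrt b/4$ to $a/2$. The first of these values is positive because $a\ge2\sqrt b$. Since $D<300a$, the length of $J$ is at least $\sqrt b/(1200a)$.
\end{proof}

\section{Appendix: Exponential polynomials}

An \emph{exponential polynomial} is a finite sum of terms $cs^je^{-\kappa s}$, where $c,\kappa\in\R$ and $j\ge0$ is an integer. For $M\in\R$, let $\cE_M$ be the set of continuous functions, defined for large $s$, which differ from an exponential polynomial by $O(e^{-Ms})$ as $s\to\infty$. Put $\cE:=\bigcap_M\cE_M$. For vectors and matrices these notions are understood componentwise. Expansions of this kind go back to Dulac (see \cite[Section 24]{IY}).

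\begin{lemma}\label{le:E}
Let $\kappa>0$, and let $\Lambda$ be a real square matrix with real eigenvalues.
\begin{itemize}
\item[(i)] $\cE$ is an algebra, and it is invariant under the substitution $s\mapsto s/2$. If $y\in\cE$, $y=O(e^{-\kappa s})$, and $g$ is real analytic near $0$, then $g(y)\in\cE$.
\item[(ii)] If $y'=(\Lambda+C(s))y+h(s)$, where $C,h\in\cE$ and $C=O(e^{-\kappa s})$, then $y\in\cE$.
\item[(iii)] If $y'=\Lambda y+g(y)$, where $g$ is real analytic near $0$, $g(y)=O(|y|^2)$, and $y=O(e^{-\kappa s})$, then $y\in\cE$.
\end{itemize}
\end{lemma}

\begin{proof}
Elements of $\cE$ grow at most exponentially, so $\cE$ is closed under products. The invariance is clear. For the last assertion of (i), replace $g$ by its Taylor polynomials.

We next show that
\begin{equation}\label{voc}
y'=\Lambda y+h,\quad h\in\cE_M\quad\Longrightarrow\quad y\in\cE_{M'}\ \text{ for all }M'<M .
\end{equation}
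Since $\Lambda$ can be triangularized over $\R$, it suffices to treat a scalar equation $y'=\mu y+h$ with real $\mu$. Write $h=P+h_1$, where $P$ is an exponential polynomial and $h_1=O(e^{-Ms})$. Any primitive of $e^{-\mu s}P$ is an exponential polynomial. We integrate $e^{-\mu s}h_1$ from $\infty$ if $\mu+M>0$, and from a finite point otherwise. In both cases the contribution of $h_1$ to $y$ is $O(se^{-Ms})$. This proves \eqref{voc}.

In (ii), Gronwall's inequality shows that $y\in\cE_M$ for some $M$, possibly negative. If $y=P+O(e^{-Ms})$, then $Cy+h=CP+h+O(e^{-(M+\kappa)s})$ belongs to $\cE_{M+\kappa}$. So $y\in\cE_{M+\kappa/2}$ by \eqref{voc}. Iterating, we get $y\in\cE$.

In (iii) we start from $y\in\cE_\kappa$. If $y=P+O(e^{-Ms})$ with $M\ge\kappa$, then $P=O(e^{-\kappa s})$ and $g(y)=g(P)+O(e^{-(M+\kappa)s})$. By (i), $g(y)\in\cE_{M+\kappa}$, and we iterate as before.
\end{proof}

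The last lemma is classical. We include its short proof.

\begin{lemma}\label{le:PL}
Let $\Phi$ be bounded and holomorphic for $\re\zeta>\zeta_0$. If $\Phi(\zeta)=O(e^{-M\zeta})$ for every $M$ as $\zeta\to\infty$ along the real axis, then $\Phi\equiv0$.
\end{lemma}

\begin{proof}
After a translation, we may assume that $\zeta_0<0$. For $M>0$, the function $e^{M\zeta}\Phi(\zeta)$ is of exponential type in $\re\zeta\ge0$. It is bounded on the imaginary axis and on the positive real axis. By the Phragm\'en--Lindel\"of theorem, it is bounded in both quadrants. The same theorem in the half-plane then gives $|e^{M\zeta}\Phi(\zeta)|\le\sup|\Phi|$. Letting $M\to\infty$, we find that $\Phi=0$ for $\re\zeta>0$.
\end{proof}

\end{document}
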